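\documentclass[11pt]{amsart}
\calclayout
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Wbar}{\overline{W}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Om}{\widetilde{\widetilde{\Omega}}}
\newcommand{\hormor}{\dashrightarrow_h}
\newcommand{\vermor}{\dashrightarrow_v}
\DeclareMathOperator{\Dec}{Dec}

\title[Morphisms of double Lie groupoids via d\'ecalage]{Morphisms of double Lie groupoids and the codiagonal: a proof by d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez, Krishna and Ronchi have shown that the codiagonal $\Wbar$ turns a $(1,1)$-morphism of full double Lie groupoids into a double anafunctor of Lie 2-groupoids, and hence into an equivalence between two anafunctors. We give a shorter proof under the same hypotheses.

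The proof rests on one cartesian square. If a morphism of double groupoids is fully faithful on rows, then the boundary filling maps of its codiagonal are base changes of the horn filling maps of a single morphism of ordinary groupoids. This gives the hypercover conditions in all degrees at once, with no need to prove first that the intermediate double groupoids are smooth or full.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie groupoid presents a quotient that may be too singular to be a manifold. A map between two such quotients can be given by a principal bibundle, or by an anafunctor, which is a span whose first leg is a hypercover. The biaction groupoid leads from the first description to the second \cite{MZ15}. Quotients taken in two stages can be presented by double Lie groupoids or by Lie 2-groupoids. Here the comparison is made by the codiagonal $\Wbar$ of Artin and Mazur \cite{AM66}, which sends every full double Lie groupoid to a Lie 2-groupoid \cite{MT11}.

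Bibundles between double Lie groupoids are either horizontal or vertical, and four of them may bound a square, called a $(1,1)$-morphism. Such squares were introduced in \cite{AGJ24} to describe generalized K\"ahler structures. Taking biaction groupoids in both directions turns a $(1,1)$-morphism into a $3\times3$ diagram of double groupoids. The main results of \'Alvarez, Krishna and Ronchi \cite[Theorems 4.10 and 4.13]{AKR26} say that, if the four corners are full, then $\Wbar$ sends this diagram to a double anafunctor of Lie 2-groupoids, whose two boundary composites are equivalent. We reprove these results as Theorems~\ref{thm:square} and~\ref{thm:globular}.

The argument of \cite{AKR26}, the only earlier one we know of, keeps each stage of the construction among full double Lie groupoids. It shows that biaction double groupoids are smooth and full (Lemmas 3.16 and 3.17 there), and that they have an arrow lifting property (Lemmas 3.20 and 3.21). It then shows that the object obtained halfway is again a principal bibundle, so that the construction can be repeated (Lemmas 3.22--3.24). Finally it applies \cite{MT11} to all nine entries and checks the hypercover conditions in degrees $0$, $1$ and $2$ separately (Lemmas 4.5 and 4.6).

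Of these lemmas, we keep only the arrow lifting property. The others are replaced by the following observation. An $n$-simplex of $\Wbar Y$ is a staircase in $Y$, drawn here for $n=3$:
\[
\begin{tikzcd}[sep=small]
00 & 01\ar[l] & 02\ar[l] & 03\ar[l]\\
 & 11\ar[u] & 12\ar[l]\ar[u] & 13\ar[l]\ar[u]\\
 & & 22\ar[u] & 23\ar[l]\ar[u]\\
 & & & 33\ar[u]
\end{tikzcd}
\]
Its vertical strings of arrows have lengths $0,1,\dots,n$. If $f:X\to Y$ is fully faithful in the horizontal direction, then lifting the staircase to $X$ just means lifting each vertical string, independently of the others. The boundary of the simplex contains all these strings except the last, of which it contains exactly a horn. Filling a boundary for $\Wbar f$ is therefore the same problem as filling a horn for the morphism between the groupoids of vertical arrows. Since this works in every degree, $\Wbar X$ inherits from $\Wbar Y$ the property of being a Lie 2-groupoid. We thus need \cite{MT11} only at the four corners, and the fullness of the other five entries becomes a consequence (Remark~\ref{rem:full}).

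\medskip
\noindent{\bf Interpretation and earlier work.}
We make this observation precise through the adjunction between $\Wbar$ and the total d\'ecalage \cite{CR05}, which Stevenson \cite{Ste12} used to simplify other proofs about $\Wbar$. The decomposition into strings is the standard splitting of the d\'ecalage into slices \cite{NSS15}. It parallels the formula $(WG)_n=G_n\times\dots\times G_0$ for the universal bundle of a simplicial group, see \cite{Rob13}, and d\'ecalage appears in the theory of higher stacks in \cite{Pri13}. Lemma~\ref{lem:source} is standard and follows \cite[\S 2.1]{Zhu09}. The arrow lifting property and the formal passage from the square statement to the globular one are due to \cite{AKR26}; we prove both in full. Our contribution is the reduction in Lemma~\ref{lem:key-h} and its direct application to the center of the square. We do not revisit the coherence of the double bicategories in \cite{AKR26}, or the applications given there.

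\medskip
\noindent{\bf Structure of the paper.}
In \S\ref{sec:simplicial} we collect what is needed about hypercovers and bibundles. In \S\ref{sec:double} we recall $(1,1)$-morphisms, prove the arrow lifting property and construct the $3\times3$ diagram. The cartesian square and the main theorems are in \S\ref{sec:main}.

\section{Lie 2-groupoids and anafunctors}\label{sec:simplicial}

In order to form limits before knowing that they are smooth, we regard manifolds as presheaves on the category of manifolds, and call any such presheaf a \textbf{space}. Limits of spaces are computed on each test manifold. We may therefore argue with elements, as for sets, to show that a map is invertible or that a square is cartesian.

A \textbf{cover} is a map of spaces whose base change along every map from a manifold is a surjective submersion of manifolds. Covers include the isomorphisms and are closed under composition, base change and finite products. A cover of a manifold is the same as a surjective submersion onto it; in particular, its domain is a manifold.

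\subsection{Lie 2-groupoids and hypercovers}

The simplices of $\Delta^n$ are the nondecreasing sequences in $[n]=\{0,\dots,n\}$. The boundary $\partial\Delta^n$ consists of those that miss some element, and the horn $\Lambda^n_j$ of those that miss some element other than $j$. Thus $\partial\Delta^0=\Lambda^0_0=\emptyset$. For a map $f:X\to Y$ of simplicial spaces and an inclusion $S\subset T$ of finite simplicial sets, consider
\[
\mu_{S\subset T}(f):\hom(T,X)\longrightarrow \hom(S,X)\times_{\hom(S,Y)}\hom(T,Y).
\]
We denote this map by $\mu_n(f)$ for $\partial\Delta^n\subset\Delta^n$, and by $\lambda^n_j(f)$ for $\Lambda^n_j\subset\Delta^n$.

\begin{definition}
A \textbf{Lie 2-groupoid} is a simplicial manifold $X$ whose horn spaces are manifolds and whose horn projections $X_n\to\hom(\Lambda^n_j,X)$ are surjective submersions for $n\ge1$ and diffeomorphisms for $n\ge3$. A simplicial map $f$ of Lie 2-groupoids is a \textbf{hypercover} if $\mu_0(f)$ and $\mu_1(f)$ are surjective submersions of manifolds and $\mu_2(f)$ is a diffeomorphism. We mark hypercovers by $\overset{\sim}{\twoheadrightarrow}$.
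\end{definition}

\begin{lemma}\label{lem:source}
Let $f:X\to Y$ be a map from a simplicial space to a Lie 2-groupoid. Suppose that $\mu_n(f)$ is a cover for $n=0,1$ and an isomorphism for $n\ge2$. Then $X$ is a Lie 2-groupoid and $f$ is a hypercover.
\end{lemma}

\begin{proof}
Building $T$ from $S$ one simplex at a time writes $\mu_{S\subset T}(f)$ as a composite of base changes of maps $\mu_k(f)$, where $k$ runs over the dimensions of the attached simplices. So $\mu_{S\subset T}(f)$ is a cover, and it is an isomorphism if all these $k$ are at least $2$.

Taking $S=\emptyset$, we find that $X_n$, $\hom(\Lambda^n_j,X)$ and the target of $\mu_n(f)$ cover the manifolds $Y_n$, $\hom(\Lambda^n_j,Y)$ and $Y_n$, respectively. Hence they are manifolds. The horn projection of $X$ is $\lambda^n_j(f)$ followed by a base change of the horn projection of $Y$, so it is a cover. It is an isomorphism for $n\ge3$, since $\Delta^n$ is obtained from $\Lambda^n_j$ by attaching simplices of dimensions $n-1$ and $n$.
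\end{proof}

\begin{remark}\label{rem:standard}
Two further standard facts will be used, only in Theorem~\ref{thm:globular}.
\begin{itemize}
\item[(H1)] Hypercovers are closed under composition. The base change of a hypercover along any morphism of Lie 2-groupoids is again a hypercover of Lie 2-groupoids \cite[\S 2.1]{Zhu09}.
\item[(H2)] The (stalkwise) weak equivalences of Lie 2-groupoids include the hypercovers and satisfy two-out-of-three \cite[\S\S 6--7]{RZ20}.
\end{itemize}
\end{remark}

\begin{definition}
An \textbf{anafunctor} from $X$ to $Y$ is a span $X\overset{\sim}{\twoheadleftarrow}Z\to Y$ of Lie 2-groupoids. A \textbf{double anafunctor} is a commutative $3\times3$ diagram whose rows are anafunctors from right to left and whose columns are anafunctors from bottom to top.
\end{definition}

\subsection{From bibundles to spans of groupoids}\label{sec:biaction}

We identify a groupoid in spaces with its nerve, with $d_0=s$ and $d_1=t$ on arrows.

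\begin{definition}
A morphism of groupoids $\phi:E\to F$ is \textbf{fully faithful} if
\[
(t,s,\phi_1):E_1\longrightarrow (E_0\times E_0)\times_{F_0\times F_0}F_1
\]
is an isomorphism. It is a \textbf{fibration} if $\phi_0$ and $(s,\phi_1):E_1\to E_0\times_{F_0,s}F_1$ are covers.
\end{definition}

Because limits commute, a fiber product of fully faithful morphisms is fully faithful. Note also that $\lambda^0_0(\phi)=\phi_0$ and $\lambda^1_1(\phi)=(s,\phi_1)$, and that inversion identifies $\lambda^1_0(\phi)$ with $\lambda^1_1(\phi)$. For $n\ge2$ the map $\lambda^n_j(\phi)$ is always an isomorphism, as such horns have unique fillers in both $E$ and $F$.

A \textbf{bibundle} from a groupoid $R$ to a groupoid $L$ is a space $P$ with commuting left $L$- and right $R$-actions, along moment maps $l:P\to L_0$ and $r:P\to R_0$, each invariant under the other action. Its \textbf{biaction groupoid} is the action groupoid
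\[
\wt P=(L\times R)\ltimes P .
\]
An arrow of $\wt P$ is a triple $(b,x,a)\in L_1\times P\times R_1$ with $s(b)=l(x)$ and $s(a)=r(x)$, and it goes from $x$ to $b\cdot x\cdot a^{-1}$. (In \cite{AKR26} this arrow is labeled $(b,x\cdot a^{-1},a)$.) The outer components define morphisms $\wt l:\wt P\to L$ and $\wt r:\wt P\to R$. This construction is functorial and preserves fiber products.

A bibundle is \textbf{principal} if $L$ and $R$ are Lie groupoids, $r$ is a surjective submersion of manifolds, and
\[
L_1\times_{L_0}P\longrightarrow P\times_{R_0}P,\qquad (b,x)\longmapsto(b\cdot x,x),
\]
is a diffeomorphism. In that case \emph{$\wt r$ is fully faithful}: given $x,x'\in P$ and $a:r(x)\to r(x')$, there is exactly one $b$ with $b\cdot x\cdot a^{-1}=x'$.

\section{Double Lie groupoids}\label{sec:double}

A \textbf{double groupoid} $G$ is a groupoid object in groupoids in spaces. It has objects $G_{00}$, horizontal arrows $G_{10}$, vertical arrows $G_{01}$ and squares $G_{11}$. We identify it with its bisimplicial nerve, in which $G_{p,q}$ consists of grids of width $p$ and height $q$. The \textbf{rows} $G_{\bullet q}$ and the \textbf{columns} $G_{p\bullet}$ are groupoids. The sources of a square are its right side $s_{\bullet1}$ and its bottom side $s_{1\bullet}$.

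\begin{definition}
A \textbf{full double Lie groupoid} is a double groupoid $G$ such that $G_{\bullet0}$, $G_{\bullet1}$, $G_{0\bullet}$ and $G_{1\bullet}$ are Lie groupoids and the double source map
\[
(s_{1\bullet},s_{\bullet1}):G_{11}\longrightarrow G_{10}\times_{s,G_{00},s}G_{01}
\]
is a surjective submersion.
\end{definition}

The next two definitions are those of \cite{AGJ24,AKR26}, stated for full double Lie groupoids.

\begin{definition}
A \textbf{horizontal generalized morphism} $A:G\hormor J$ is a Lie groupoid $A_1\rightrightarrows A_0$ in which $A_q$ is a principal bibundle from $G_{\bullet q}$ to $J_{\bullet q}$ for $q=0,1$. The moment maps $l:A\to J_{0\bullet}$ and $r:A\to G_{0\bullet}$ and both actions are required to be groupoid morphisms. Exchanging the two directions defines a \textbf{vertical generalized morphism} $C:G\vermor H$.
\end{definition}

\begin{definition}
A \textbf{$(1,1)$-morphism} consists of generalized morphisms
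\[
A:G\hormor J,\qquad D:H\hormor K,\qquad C:G\vermor H,\qquad B:J\vermor K
\]
and a manifold $\Omega$ which is a principal bibundle both from $C$ to $B$ and from $A$ to $D$. The two structures on $\Omega$ must be compatible: the moment maps of each are equivariant for the other, and the interchange law $(k\cdot d)\cdot(b\cdot\omega)=(k\cdot b)\cdot(d\cdot\omega)$ holds for matching $k\in K_{11}$, $d\in D_1$, $b\in B_1$, $\omega\in\Omega$, as do its analogues at $G$, $H$ and $J$.
\end{definition}

In other words, every row and every column of the array
\begin{equation}\label{eq:array}
\begin{array}{ccccccccc}
K_{11}&\rightrightarrows&K_{01}&\leftarrow&D_1&\rightarrow&H_{01}&\leftleftarrows&H_{11}\\
\downdownarrows&&\downdownarrows&&\downdownarrows&&\downdownarrows&&\downdownarrows\\
K_{10}&\rightrightarrows&K_{00}&\leftarrow&D_0&\rightarrow&H_{00}&\leftleftarrows&H_{10}\\
\uparrow&&\uparrow&&\uparrow&&\uparrow&&\uparrow\\
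B_1&\rightrightarrows&B_0&\leftarrow&\Omega&\rightarrow&C_0&\leftleftarrows&C_1\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
J_{10}&\rightrightarrows&J_{00}&\leftarrow&A_0&\rightarrow&G_{00}&\leftleftarrows&G_{10}\\
\upuparrows&&\upuparrows&&\upuparrows&&\upuparrows&&\upuparrows\\
J_{11}&\rightrightarrows&J_{01}&\leftarrow&A_1&\rightarrow&G_{01}&\leftleftarrows&G_{11}
\end{array}
\end{equation}
is a principal bibundle, and the vertical structure maps are morphisms for the horizontal structure. These conditions are invariant under transposing the array, a symmetry we refer to as \textbf{duality}.

The arrow lifting property is the following pair of dual statements, see \cite[Lemmas 3.20 and 3.21]{AKR26}.

\begin{lemma}\label{lem:fib-h}
For $A:G\hormor J$, the morphism $r:A\to G_{0\bullet}$ is a fibration.
\end{lemma}

\begin{lemma}\label{lem:fib-v}
For $C:G\vermor H$, the morphism $r:C\to G_{\bullet0}$ is a fibration.
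\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fib-h}]
The map $r_0$ is a cover by definition. For $(s,r_1)$, the idea is to take any lift of an arrow and correct its source with a square of $J$. Consider the maps
\[
J_{11}\times_{J_{01}}A_1\longrightarrow J_{10}\times_{J_{00}}A_1\longrightarrow A_0\times_{G_{00}}A_1\longrightarrow A_0\times_{G_{00}}G_{01}
\]
given by $(\kappa,a)\mapsto(s_{1\bullet}\kappa,a)$, $(j,a)\mapsto(j\cdot s(a),a)$ and $(x,a)\mapsto(x,r_1a)$, where the fiber products are over source and moment maps. The first is a base change of the double source map of $J$, the second is invertible by principality of $A_0$, and the third is a base change of $r_1$. Their composite $(\kappa,a)\mapsto(s,r_1)(\kappa\cdot a)$ is thus a surjective submersion. As the action map is smooth and surjective, $(s,r_1)$ is a surjective submersion too.
\end{proof}

\subsection{From principal bibundles to double spans}

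Applying the biaction construction to the bibundles $A_0$ and $A_1$ of $A:G\hormor J$ gives a span of double groupoids $J\leftarrow\wt A\to G$, with
\[
\wt A_{\bullet0}=\wt{A_0},\qquad \wt A_{\bullet1}=\wt{A_1},\qquad \wt A_{0\bullet}=A .
\]
Dually, $C:G\vermor H$ gives a span $H\leftarrow\wt C\to G$.

For a $(1,1)$-morphism, apply the construction to all five rows of \eqref{eq:array}. By functoriality, the groupoid $\wt\Omega^h=(B\times C)\ltimes\Omega$ is a bibundle from $\wt A$ to $\wt D$ in the category of groupoids, and it maps to the bibundles $B$ and $C$. A second, vertical, application produces a commutative diagram of double groupoids in spaces
\begin{equation}\label{eq:double-span}
\begin{tikzcd}[sep=scriptsize]
K & \wt D\ar[l]\ar[r] & H\\
\wt B\ar[u]\ar[d] & \Om\ar[l]\ar[r]\ar[u]\ar[d] & \wt C\ar[u]\ar[d]\\
J & \wt A\ar[l]\ar[r] & G.
\end{tikzcd}
\end{equation}
No smoothness or principality is needed for either step. Explicitly, a square of $\Om$ is a matrix
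\[
\begin{pmatrix}k&d&h\\ b&\omega&c\\ j&a&g\end{pmatrix}\in
\begin{pmatrix}K_{11}&D_1&H_{11}\\ B_1&\Omega&C_1\\ J_{11}&A_1&G_{11}\end{pmatrix}
\]
in which each row and each column is an arrow of the corresponding biaction groupoid. The horizontal structure is computed row by row, and the vertical structure column by column. Hence the order of the two steps does not matter, and \eqref{eq:double-span} is compatible with duality. Up to the relabeling in \S\ref{sec:biaction}, it is the double span of \cite[\S 3.1]{AKR26}.

\section{From double spans to anafunctors of Lie 2-groupoids}\label{sec:main}

The \textbf{total d\'ecalage} of a simplicial set $S$ is the bisimplicial set $(\Dec S)_{p,q}=S_{q+p+1}$, with vertical operators acting on the first $q+1$ vertices and horizontal operators on the last $p+1$. So a bisimplex of $\Dec\Delta^n$ is a sequence
\[
i_0\le\dots\le i_q\le j_0\le\dots\le j_p\quad\text{in }[n].
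\]
The \textbf{codiagonal} $\Wbar$ is the right adjoint of $\Dec$, see \cite{CR05} or \cite[\S 3]{Ste12}. Applying it on each test manifold, we have for every bisimplicial space $X$
\[
\hom(S,\Wbar X)=\hom(\Dec S,X).
\]
Evaluation on the bisimplices $(0,\dots,a\mid a,\dots,n)$ gives the usual formula
\[
(\Wbar X)_n=\{(x_0,\dots,x_n)\mid x_a\in X_{n-a,a},\ d^h_0x_a=d^v_{a+1}x_{a+1}\text{ for }a<n\},
\]
where $x_a$ is the rectangle of the staircase with lower left vertex $aa$.

\begin{proposition}[{\cite[Theorem 4.5]{MT11}}]\label{prop:MT}
If $G$ is a full double Lie groupoid, then $\Wbar G$ is a Lie 2-groupoid.
\end{proposition}

The following two lemmas are the core of the proof. In both, $f:X\to Y$ is a morphism of double groupoids in spaces.

\begin{lemma}\label{lem:key-h}
Suppose that $f_{\bullet0}$ and $f_{\bullet1}$ are fully faithful. Then $\mu_n(\Wbar f)$ is a base change of $\lambda^n_n(f_{0\bullet})$ for every $n\ge0$. If moreover $f_{0\bullet}$ is a fibration and $\Wbar Y$ is a Lie 2-groupoid, then $\Wbar X$ is a Lie 2-groupoid and $\Wbar f$ is a hypercover.
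\end{lemma}

\begin{lemma}\label{lem:key-v}
The same holds with $f_{0\bullet}$ and $f_{1\bullet}$ fully faithful, and with $\lambda^n_0(f_{\bullet0})$ and $f_{\bullet0}$ in place of $\lambda^n_n(f_{0\bullet})$ and $f_{0\bullet}$.
\end{lemma}

\begin{proof}[Proof of Lemmas~\ref{lem:key-h} and~\ref{lem:key-v}]
For the first assertion of Lemma~\ref{lem:key-h} we may argue with sets. Every $f_{\bullet q}$ is fully faithful, being a fiber product of copies of $f_{\bullet1}$ over $f_{\bullet0}$. So a lift to $X$ of a grid in $Y_{p,q}$ amounts to an arbitrary choice of lifts of its $p+1$ vertical strings, which lie in $Y_{0,q}$. Consequently, for any map of bisimplicial sets $T\to Y$, restriction is a bijection
\begin{equation}\label{eq:lifts}
\{\text{lifts of }T\to Y\text{ to }X\}\ \cong\ \{\text{lifts of }T_{0\bullet}\to Y_{0\bullet}\text{ to }X_{0\bullet}\}.
\end{equation}
Indeed, once the vertical strings are lifted, each bisimplex has a unique compatible lift, and by uniqueness these lifts commute with faces and degeneracies.

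A $q$-simplex of $(\Dec\Delta^n)_{0\bullet}$ is a sequence $i_0\le\dots\le i_q\le j$, and the simplicial operators leave $j$ fixed. It lies in $\Dec\partial\Delta^n$ when it misses an element of $[n]$. For $j<n$ this is automatic, and for $j=n$ it means that $(i_0,\dots,i_q)$ lies in $\Lambda^n_n$. Sorting by $j$, we get
\begin{equation}\label{eq:strings}
\begin{aligned}
(\Dec\Delta^n)_{0\bullet}&=\Delta^0\sqcup\dots\sqcup\Delta^{n-1}\sqcup\Delta^n,\\
(\Dec\partial\Delta^n)_{0\bullet}&=\Delta^0\sqcup\dots\sqcup\Delta^{n-1}\sqcup\Lambda^n_n .
\end{aligned}
\end{equation}
An element of the target of $\mu_n(\Wbar f)$ is a map $y:\Dec\Delta^n\to Y$ with a lift over $\Dec\partial\Delta^n$. By \eqref{eq:lifts} and \eqref{eq:strings}, extending this lift to $\Dec\Delta^n$ is the same as extending the lift of the last string $y_n\in Y_{0,n}$ from $\Lambda^n_n$ to $\Delta^n$. That is, restriction to the last summand gives a cartesian square
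\[
\begin{tikzcd}[column sep=small]
(\Wbar X)_n\ar[r]\ar[d,"{\mu_n(\Wbar f)}"'] & X_{0,n}\ar[d,"{\lambda^n_n(f_{0\bullet})}"]\\
{\hom(\partial\Delta^n,\Wbar X)\times_{\hom(\partial\Delta^n,\Wbar Y)}(\Wbar Y)_n}\ar[r] &
{\hom(\Lambda^n_n,X_{0\bullet})\times_{\hom(\Lambda^n_n,Y_{0\bullet})}Y_{0,n}.}
\end{tikzcd}
\]
If $f_{0\bullet}$ is a fibration, the right-hand map is a cover for $n=0,1$ and an isomorphism for $n\ge2$. The second assertion then follows from Lemma~\ref{lem:source}.

For Lemma~\ref{lem:key-v}, use horizontal strings instead. Sorting the sequences $i\le j_0\le\dots\le j_p$ by $i$ gives $(\Dec\Delta^n)_{\bullet0}=\Delta^n\sqcup\dots\sqcup\Delta^0$, and passing to the boundary replaces the first summand by $\Lambda^n_0$. The rest is unchanged.
\end{proof}

We can now prove the statements for the sides of a square \cite[Theorems 4.8 and 4.9]{AKR26}, and then the two main theorems.

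\begin{theorem}\label{thm:sides}
Let $A:G\hormor J$ and $C:G\vermor H$ be generalized morphisms of full double Lie groupoids. Then $\Wbar G\leftarrow\Wbar\wt A\to\Wbar J$ and $\Wbar G\leftarrow\Wbar\wt C\to\Wbar H$ are anafunctors of Lie 2-groupoids.
\end{theorem}

\begin{proof}
The ends of both spans are Lie 2-groupoids by Proposition~\ref{prop:MT}. Rows $0$ and $1$ of $\wt A\to G$ are the fully faithful morphisms $\wt r$ of the principal bibundles $A_0$ and $A_1$. Its column $0$ is the fibration $r:A\to G_{0\bullet}$ of Lemma~\ref{lem:fib-h}. So Lemma~\ref{lem:key-h} applies. For $C$, use Lemmas~\ref{lem:fib-v} and~\ref{lem:key-v}.
\end{proof}

\begin{theorem}\label{thm:square}
For every $(1,1)$-morphism \eqref{eq:array} of full double Lie groupoids, the codiagonal of \eqref{eq:double-span} is a double anafunctor of Lie 2-groupoids:
\begin{equation}\label{eq:main}
\begin{tikzcd}
\Wbar K & \Wbar\wt D\ar[l]\ar[r,two heads,"\sim"] & \Wbar H\\
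\Wbar\wt B\ar[u]\ar[d,two heads,"\sim"] & \Wbar\Om\ar[l]\ar[r,two heads,"\sim"]\ar[u]\ar[d,two heads,"\sim"] & \Wbar\wt C\ar[u]\ar[d,two heads,"\sim"]\\
\Wbar J & \Wbar\wt A\ar[l]\ar[r,two heads,"\sim"] & \Wbar G.
\end{tikzcd}
\end{equation}
\end{theorem}

\begin{proof}
The diagram commutes because $\Wbar$ is a functor, and its four sides are anafunctors by Theorem~\ref{thm:sides}. We check the hypotheses of Lemma~\ref{lem:key-h} for $f:\Om\to\wt C$.

The morphism $f_{\bullet0}$ is $\wt r:\wt\Omega^h\to C$, which is fully faithful. The morphism
\[
f_{\bullet1}:\ \wt{D_1}\times_{\wt{D_0}}\wt\Omega^h\times_{\wt{A_0}}\wt{A_1}\longrightarrow H_{\bullet1}\times_{H_{\bullet0}}C\times_{G_{\bullet0}}G_{\bullet1}
\]
is the fiber product of the morphisms $\wt r$ of the five rows of \eqref{eq:array}, so it is fully faithful as well.

Column $0$ is the morphism of action groupoids
\[
f_{0\bullet}:\ (D\times A)\ltimes\Omega\longrightarrow(H_{0\bullet}\times G_{0\bullet})\ltimes C_0,\qquad (d,\omega,a)\longmapsto(rd,r\omega,ra).
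\]
On objects it is the cover $r:\Omega\to C_0$. To lift an arrow $(h,r\omega,g)$ to an arrow with source $\omega$ is to lift $h$ to $D_1$ and $g$ to $A_1$, with sources the two vertical moments of $\omega$. In other words, $(s,f_{01})$ is the base change along $\Omega\to D_0\times A_0$ of
\[
(s,r_1)\times(s,r_1):\ D_1\times A_1\longrightarrow(D_0\times_{H_{00}}H_{01})\times(A_0\times_{G_{00}}G_{01}),
\]
which is a cover by Lemma~\ref{lem:fib-h}. So $f_{0\bullet}$ is a fibration.

Since $\Wbar\wt C$ is a Lie 2-groupoid, Lemma~\ref{lem:key-h} shows that $\Wbar\Om$ is one too, and that $\Wbar\Om\to\Wbar\wt C$ is a hypercover. By duality, $\Om\to\wt A$ satisfies the hypotheses of Lemma~\ref{lem:key-v}, which gives the remaining hypercover.
\end{proof}

\begin{theorem}\label{thm:globular}
In the situation of Theorem~\ref{thm:square}, there is a commutative diagram of Lie 2-groupoids
\[
\begin{tikzcd}
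& {Z=\Wbar\wt C\times_{\Wbar H}\Wbar\wt D}\ar[dl,two heads,"\sim"']\ar[dr] & \\
\Wbar G & \Wbar\Om\ar[l,two heads,"\sim"']\ar[u,"q"']\ar[d,"{q'}"] & \Wbar K\\
& {Z'=\Wbar\wt A\times_{\Wbar J}\Wbar\wt B}\ar[ul,two heads,"\sim"]\ar[ur] &
\end{tikzcd}
\]
in which the three maps to $\Wbar G$ are hypercovers and $q,q'$ are weak equivalences. It thus represents an equivalence between the two composite anafunctors from $\Wbar G$ to $\Wbar K$, in the localization at weak equivalences.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:square} and (H1), the spaces $Z$ and $Z'$ are Lie 2-groupoids, and the composites from $Z$, $Z'$ and $\Wbar\Om$ to $\Wbar G$ are hypercovers. The upper right and lower left squares of \eqref{eq:main} define $q$ and $q'$. The lower right and upper left squares give commutativity over $\Wbar G$ and $\Wbar K$, respectively. By (H2), $q$ and $q'$ are weak equivalences. These are the data of a 2-morphism in the sense of \cite[Definition 2.14]{AKR26}, with identity 2-cells. Its inverse is the same diagram with $Z$ and $Z'$ exchanged.
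\end{proof}

\begin{remark}\label{rem:full}
The proof did not need the five non-corner entries of \eqref{eq:double-span} to be full double Lie groupoids, but this can now be read off. Let $f:X\to Y$ be one of the three maps pointing right, with $Y$ already known to be a double Lie groupoid; the maps pointing down are dual.

Since $f_{0\bullet}$ is a fibration, $X_{0\bullet}$ is a Lie groupoid and $f_{00}$, $f_{01}$ are covers. By full faithfulness, $X_{\bullet0}$ and $X_{\bullet1}$ are the pullbacks of $Y_{\bullet0}$ and $Y_{\bullet1}$ along these covers. Hence they are Lie groupoids, and $f$ is a horizontal levelwise hypercover in the sense of \cite{AKR26}.

Next, restrict the $\Lambda^2_1$-horn projection of the Lie 2-groupoid $\Wbar X$ to the horns whose first and last arrows are units. The result is the map sending a square to its left and bottom sides, which is therefore a cover. Composing with horizontal inversion shows that the double source map is a cover. In particular $s_{1\bullet}$ is a cover, so $X$ is a full double Lie groupoid.
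\end{remark}

\begin{thebibliography}{AKR26}

\bibitem[AGJ24]{AGJ24}
D.~\'Alvarez, M.~Gualtieri and Y.~Jiang, \emph{Symplectic double groupoids and the generalized K\"ahler potential}, arXiv:2407.00831 (2024).

\bibitem[AKR26]{AKR26}
D.~\'Alvarez, K.~Krishna and S.~Ronchi, \emph{Morphisms of double Lie groupoids: a simplicial approach}, arXiv:2609.32553 (2026).

\bibitem[AM66]{AM66}
M.~Artin and B.~Mazur, \emph{On the van Kampen theorem}, Topology \textbf{5} (1966), 179--189.

\bibitem[CR05]{CR05}
A.~M.~Cegarra and J.~Remedios, \emph{The relationship between the diagonal and the bar constructions on a bisimplicial set}, Topology Appl. \textbf{153} (2005), 21--51.

\bibitem[MT11]{MT11}
R.~A.~Mehta and X.~Tang, \emph{From double Lie groupoids to local Lie 2-groupoids}, Bull. Braz. Math. Soc. (N.S.) \textbf{42} (2011), 651--681.

\bibitem[MZ15]{MZ15}
R.~Meyer and C.~Zhu, \emph{Groupoids in categories with pretopology}, Theory Appl. Categ. \textbf{30} (2015), 1906--1998.

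\bibitem[NSS15]{NSS15}
T.~Nikolaus, U.~Schreiber and D.~Stevenson, \emph{Principal $\infty$-bundles: presentations}, J. Homotopy Relat. Struct. \textbf{10} (2015), 565--622.

\bibitem[Pri13]{Pri13}
J.~P.~Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. \textbf{238} (2013), 184--245.

\bibitem[Rob13]{Rob13}
D.~M.~Roberts, \emph{The universal simplicial bundle is a simplicial group}, New York J. Math. \textbf{19} (2013), 51--60.

\bibitem[RZ20]{RZ20}
C.~L.~Rogers and C.~Zhu, \emph{On the homotopy theory for Lie $\infty$-groupoids, with an application to integrating $L_\infty$-algebras}, Algebr. Geom. Topol. \textbf{20} (2020), 1127--1219.

\bibitem[Ste12]{Ste12}
D.~Stevenson, \emph{D\'ecalage and Kan's simplicial loop group functor}, Theory Appl. Categ. \textbf{26} (2012), 768--787.

\bibitem[Zhu09]{Zhu09}
C.~Zhu, \emph{$n$-groupoids and stacky groupoids}, Int. Math. Res. Not. IMRN (2009), no.~21, 4087--4141.

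\end{thebibliography}

\end{document}
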